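\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[left=3.5cm,right=3.5cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bn}{\mathcal{B}_n}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\title[Variable weights under stochastic covering]{Bounded differences with variable weights under the stochastic covering property}
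\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For measures on the discrete cube with the stochastic covering property (SCP) we prove a bounded-difference inequality in which the cost of turning a one into a zero may depend on the whole configuration. It strengthens the inequality of Adamczak and Polaczyk, and for monotone functions it has the optimal constants of the independent case. The method also gives Talagrand's convex distance inequality, with the sharp constant $1/4$, for all monotone sets, and Chernoff bounds for monotone self-bounding functions.

We further show that the Gaussian-type tail estimates for polynomials, known for Bernoulli variables conditioned on their sum, hold for every SCP measure, with no monotonicity assumption. For weighted random spanning trees we prove the convex distance inequality for arbitrary sets, up to a polylogarithmic factor.
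\end{abstract}

\maketitle

\section{Introduction}

Many natural measures on the cube $\Bn=\{0,1\}^n$ have negatively dependent coordinates. Random spanning trees, determinantal measures and Bernoulli variables conditioned on their sum all have the \emph{strong Rayleigh property} (SRP) of Borcea, Br\"and\'en and Liggett \cite{BBL}: their generating polynomials do not vanish when all the variables have positive imaginary parts. Pemantle and Peres \cite{PP} isolated a weaker condition suited to concentration of measure, the \emph{stochastic covering property} (SCP, see Definition~\ref{D:scp}).

A bounded-difference inequality charges each coordinate with its largest possible effect on the function. For independent variables one can do much better. Talagrand \cite{Tal} showed that the weights of the coordinates may be chosen separately at each point, and for polynomials only averaged derivatives matter \cite{Lat,AW}. The aim of this article is to obtain improvements of both kinds from the SCP alone.

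\subsection{State of the art}
Concentration for Hamming-Lipschitz functions was proved under the SCP in \cite{PP}, and under negative regression by Garbe and Vondr\'ak \cite{GV}. Hermon and Salez \cite{HS} derived it from a modified log-Sobolev inequality. Our starting point is the following weighted version. We write $\pi(f)=\int f\,d\pi$, and $|\cdot|$ is the Euclidean norm.

\begin{theorem}[Adamczak--Polaczyk {\cite[Theorem 2.3]{AP}}]\label{T:AP}
Let $\pi$ have the SCP, let $w_1\ge\dots\ge w_n\ge0$, and suppose that $|f(x)-f(y)|\le\sum_i w_i\ind{x_i\ne y_i}$ on $\Bn$. Then for $t>0$,
\[
\pi\big(f>\pi(f)+t\big)\le\exp\big(-t^2/8|w|^2\big).
\]
If $\pi$ is $k$-homogeneous, that is, $\sum_ix_i=k$ almost surely, the same holds with $16\sum_{i\le k}w_i^2$ in place of $8|w|^2$.
\end{theorem}

Later work has mostly concerned matrix-valued functions. Kaufman, Kyng and Sold\`a \cite{KKS} proved matrix Chernoff bounds under $\ell_\infty$-independence. Adamczak and Kavvadias \cite{AK} obtained a Bernstein inequality for homogeneous SCP measures and for SRP measures. In the scalar case its variance parameter is $\sum_i\pi(x_i)w_i^2$, so the weights are still fixed. Ercan \cite{Er} proved subgaussian matrix bounds for homogeneous strongly log-concave measures by extending the entropy contraction of Cryan, Guo and Mousa \cite{CGM}. That class does not contain all homogeneous SCP measures \cite[Appendix A]{CGM}.

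The convex distance inequality (with constant $1/84$) and the estimates for polynomials were established in \cite[Theorems 3.1 and 3.8]{AP} for Bernoulli variables conditioned on their sum. The proofs use a random walk satisfying a stability condition, which is verified by means of an explicit coupling for that model. To our knowledge no such walk is known for general SCP measures, or even for spanning trees. For monotone submodular functions, Duppala et al.\ \cite{Dup} proved the Chernoff bound for the lower tail under negative association or negative regression.

\subsection{Our contribution}
Our main result, Theorem~\ref{T:main}, holds for the same measures as Theorem~\ref{T:AP}, but allows the weight of the event $x_i>y_i$ to be an arbitrary function $\alpha_i(x)$. The quantity $\sum_i\max_x\alpha_i(x)^2$ is then replaced by $\max_x\sum_i\alpha_i(x)^2$ in the upper tail and by $\pi(\sum_i\alpha_i^2)$ in the lower tail. For fixed weights we recover both parts of Theorem~\ref{T:AP} with smaller constants. The same method gives the sharp convex distance inequality for monotone sets and both Chernoff tails for monotone self-bounding functions. No Markov chain is needed for these results.

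By a different argument we extend the polynomial inequality of \cite{AP} to all SCP measures, and in fact to all two-sided $\ell_\infty$-independent measures.

For sets that are not monotone our result is partial. We prove the convex distance inequality for weighted spanning trees with a loss of $\log^5n$ in the exponent. We do not know whether it holds for all sets and all SCP measures with a universal constant.

\subsection{Organization of the article}
Sections~\ref{S:scp} and~\ref{S:trees} state the results for SCP measures and for spanning trees. Section~\ref{S:abstract} contains four general propositions from which they follow. The proofs occupy Sections~\ref{S:proofs-scp}--\ref{S:proofs-trees}.

\section{Concentration under the SCP}\label{S:scp}

Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. For $x\in\Bn$ and $S\subset[n]=\{1,\dots,n\}$ put $x_S=(x_i)_{i\in S}$, and let $x^i$ be $x$ with the $i$-th bit flipped. Monotonicity always refers to the coordinatewise order. The letter $C$ denotes universal constants, and $C_d$ constants depending only on $d$. Their values may change from line to line.

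\begin{definition}[\cite{PP}]\label{D:scp}
Write $x\triangleright y$ if $x-y\in\{0,e_1,e_2,\dots\}$. The law $\pi$ of a random vector $X$ in $\Bn$ has the SCP if, whenever $x_S\triangleright y_S$ are two values of $X_S$ of positive probability, there are random vectors $U\sim\mathcal L(X_{S^c}\mid X_S=x_S)$ and $V\sim\mathcal L(X_{S^c}\mid X_S=y_S)$ with $V\triangleright U$ almost surely.
\end{definition}

It is immediate that the SCP is preserved by conditioning on the values of some coordinates and by the reflection $x\mapsto\mathbf 1-x$. In particular, zeros and ones can be interchanged in every statement below.

\begin{theorem}\label{T:main}
Let $\pi$ have the SCP. Suppose that $f\colon\Bn\to\RR$, $\alpha\colon\Bn\to\RR_+^n$ and $\beta,\gamma\in\RR_+^n$ satisfy, for all $x,y\in\supp\pi$,
\begin{equation}\label{eq:main-hyp}
f(x)-f(y)\le\sum_{i=1}^n\big(\alpha_i(x)+\beta_i\big)\ind{x_i>y_i}+\sum_{i=1}^n\gamma_i\ind{x_i<y_i}.
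\end{equation}
Put $b=(|\beta+\gamma|+|\gamma|)/2$ and
\[
\sigma_+=\max_{x\in\supp\pi}|\alpha(x)|+b,\qquad \sigma_-=\pi\big(|\alpha|^2\big)^{1/2}+b .
\]
Then for all $t>0$,
\[
\pi\big(f\ge\pi(f)+t\big)\le e^{-t^2/2\sigma_+^2},\qquad
\pi\big(f\le\pi(f)-t\big)\le e^{-t^2/2\sigma_-^2}.
\]
\end{theorem}

\begin{remark}
In the setting of Theorem~\ref{T:AP}, the choice $\alpha=0$, $\beta=\gamma=w$ gives $2\sigma_+^2=\frac92|w|^2$. If $\pi$ is $k$-homogeneous, then for $x,y\in\supp\pi$ there are as many indices with $x_i<y_i$ as with $x_i>y_i$. So \eqref{eq:main-hyp} also holds with $\alpha_i(x)=2w_kx_i$ and $\beta_i=\gamma_i=(w_i-w_k)_+$, and then
\[
2\sigma_+^2=2\big(2\sqrt k\,w_k+\tfrac32|\beta|\big)^2\le\tfrac{25}{2}\big(kw_k^2+|\beta|^2\big)\le\tfrac{25}2\sum_{i\le k}w_i^2 .
\]
The main gain, however, comes from $\alpha$. Let $\mathcal F$ be any family of $m$-element sets covering $[n]$ and $f(x)=\max_{F\in\mathcal F}\sum_{i\in F}x_i$. Taking for $\alpha(x)$ the indicator of a maximizing set we get $\sigma_+^2=m$. Fixed weights must satisfy $w_i\ge1$, so for $k$-homogeneous $\pi$ the variance parameters in Theorem~\ref{T:AP} and in \cite{AK} are at least $k$, however small $m$ is.
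\end{remark}

Taking for $\alpha(x)$ a subgradient at $x$, and $\beta=\gamma=0$, we obtain the following.

\begin{corollary}
If $\pi$ has the SCP and $f\colon\RR^n\to\RR$ is convex, nondecreasing and $L$-Lipschitz for the Euclidean distance, then $\pi(|f-\pi(f)|\ge t)\le2e^{-t^2/2L^2}$ for all $t>0$.
\end{corollary}

We turn to sets. For nonempty $A\subset\Bn$, the convex distance and its one-sided version are
\[
d_T(x,A)=\sup_{a}\min_{y\in A}\sum_ia_i\ind{x_i\ne y_i},\qquad
d_T^+(x,A)=\sup_{a}\min_{y\in A}\sum_ia_i\ind{x_i>y_i},
\]
where the suprema are over $a\in\RR_+^n$ with $|a|\le1$.

\begin{theorem}\label{T:talagrand}
If $\pi$ has the SCP, then for every nonempty $A\subset\Bn$,
\[
\pi(A)\,\pi\Big(\exp\big(d_T^+(\cdot,A)^2/4\big)\Big)\le1 .
\]
If $A$ is increasing or decreasing, the same holds with $d_T$ in place of $d_T^+$.
\end{theorem}

\begin{remark}
The constant $1/4$ is optimal. Take i.i.d.\ bits of mean $p=n^{-1/2}$, $N=\sum_ix_i$ and $A=\{N\le np-s\sqrt{np}\}$. Testing with $a=x/\sqrt N$ and using the central limit theorem, we get $\liminf_n\pi(A)\pi(d_T^+\ge2s)\ge\PP(G\ge s)^2$ for a standard Gaussian $G$. Letting $s\to\infty$ rules out any larger constant. Applied to $f=d_T^+(\cdot,A)$, this example shows that the factor $2$ in the pair of bounds of Theorem~\ref{T:main} cannot be lowered when $\beta=\gamma=0$. When $\alpha=\gamma=0$, that theorem gives McDiarmid's optimal exponent $2t^2/|\beta|^2$.
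\end{remark}

The next result involves only single flips.

\begin{theorem}\label{T:self}
Let $\pi$ have the SCP. Suppose that $f\colon\Bn\to\RR_+$ satisfies $0\le f(x)-f(x^i)\le1$ whenever $x_i=1$, and $\sum_ix_i(f(x)-f(x^i))\le f(x)$ for all $x$. Then
\[
\log\pi\big(e^{\lambda f}\big)\le(e^\lambda-1)\,\pi(f)\qquad\text{for all }\lambda\in\RR .
\]
In particular $\Var_\pi(f)\le\pi(f)$, and both tails of $f$ obey the Chernoff bounds of a Poisson variable with mean $\pi(f)$.
\end{theorem}

\begin{example}
For product measures this is the self-bounding inequality of Boucheron, Lugosi and Massart \cite{BLM}. It applies to nonnegative nondecreasing submodular functions with increments at most one, so under the SCP it adds the upper tail to the lower tail of \cite{Dup}. It also applies to $f(x)=\lambda_{\max}(\sum_ix_iM_i)$ for Hermitian matrices $0\preccurlyeq M_i\preccurlyeq I$. Indeed, if $u$ is a top unit eigenvector and $x_i=1$, then $f(x)-f(x^i)\le\langle u,M_iu\rangle$. The resulting bounds around $\pi(f)$ do not involve the size of the matrices.
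\end{example}

Finally we consider polynomials. A polynomial on $\RR^n$ is \emph{tetrahedral} if it has degree at most one in each variable. Let $P_r$ be the set of partitions of $[r]$ into nonempty blocks. For an array $B=(b_{\mathbf i})_{\mathbf i\in[n]^r}$ and $\mathcal J=\{J_1,\dots,J_l\}\in P_r$, Lata{\l}a's norm \cite{Lat} is
\[
\|B\|_{\mathcal J}=\sup\Big\{\sum_{\mathbf i}b_{\mathbf i}\prod_{s=1}^lu^{(s)}_{\mathbf i_{J_s}}\colon u^{(s)}\in\RR^{[n]^{J_s}},\ |u^{(s)}|\le1\Big\}.
\]
We write $|\mathcal J|=l$ for the number of blocks.

\begin{theorem}\label{T:poly}
If $\pi$ has the SCP and $f$ is a tetrahedral polynomial of degree $d$, then for all $t>0$,
\[
\pi\big(|f-\pi(f)|\ge t\big)\le2\exp\Big(-\frac1{C_d}\min_{1\le r\le d}\min_{\mathcal J\in P_r}\Big(\frac t{\|\pi(\nabla^rf)\|_{\mathcal J}}\Big)^{2/|\mathcal J|}\Big).
\]
\end{theorem}

\begin{remark}
This is the conclusion of \cite[Theorem 3.8]{AP}, there obtained for conditioned Bernoulli variables. The case $d=2$ is a Hanson--Wright inequality with a universal constant for all SCP measures, and hence for all determinantal ones.
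\end{remark}

\section{Concentration for random spanning trees}\label{S:trees}

Consider a connected simple graph with edge set $[n]$, $n\ge2$, and weights $c_1,\dots,c_n>0$. Its spanning tree measure gives the indicator vector of a spanning tree $T$ a mass proportional to $\prod_{i\in T}c_i$. For these measures we can let the weights in both directions depend on the configuration.

\begin{theorem}\label{T:trees}
Let $\pi$ be a spanning tree measure and $t>0$. If $f\colon\Bn\to\RR$ and $\alpha\colon\Bn\to\RR_+^n$ satisfy
\begin{equation}\label{eq:two-sided}
f(x)-f(y)\le\sum_i\alpha_i(x)\ind{x_i\ne y_i},\qquad|\alpha(x)|\le1\qquad\text{for all }x,y\in\Bn,
\end{equation}
then $\pi(|f-\pi(f)|\ge t)\le2\exp(-t^2/C\log^5n)$. Moreover, for every nonempty $A\subset\Bn$,
\[
\pi(A)\,\pi\big(d_T(\cdot,A)\ge t\big)\le\exp\big(-t^2/C\log^5n\big).
\]
\end{theorem}

\begin{remark}
Every convex $1$-Lipschitz function on $\RR^n$ satisfies \eqref{eq:two-sided}. If the graph has $k+1$ vertices and $\pi(A)\ge1/2$, then Theorem~\ref{T:AP} shows that $d_T(\cdot,A)$ is typically $O(k^{1/4})$, because $d_T^2$ is at most the Hamming distance. Theorem~\ref{T:trees} gives $O(\log^{5/2}k)$, for any graph and any weights.
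\end{remark}

\section{Abstract formulations}\label{S:abstract}

\subsection{Monotone densities}
Put $\Ent_\pi(g)=\pi(g\log g)-\pi(g)\log\pi(g)$. For a probability measure $\nu=g\pi$ let $H(\nu|\pi)=\Ent_\pi(g)$. The following is a one-sided version of Marton's transportation inequality for product measures \cite{Mar}.

\begin{proposition}\label{P:transport}
Let $\pi$ have the SCP and let $\nu=g\pi$ be a probability measure, with $g$ nondecreasing on $\supp\pi$. There is a coupling of $X\sim\nu$ and $Y\sim\pi$ such that each of the quantities
\begin{equation}\label{eq:costs}
4\sum_i\PP(X_i>Y_i)^2,\qquad\EE\sum_i\PP(X_i>Y_i\mid X)^2,\qquad\EE\sum_i\PP(X_i>Y_i\mid Y)^2
\end{equation}
is at most $2H(\nu|\pi)$. If $g$ is nonincreasing on $\supp\pi$, the same holds with $X\sim\pi$ and $Y\sim\nu$.
\end{proposition}

There is an analogous statement for the entropy method. Let $\Theta(u,v)=u\log(u/v)-u+v$ for $u,v>0$.

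\begin{proposition}\label{P:entropy}
If $\pi$ has the SCP and $g\colon\Bn\to(0,\infty)$ is nondecreasing or nonincreasing, then
\begin{equation}\label{eq:entropy}
\Ent_\pi(g)\le\sum_i\int x_i\,\Theta\big(g(x),g(x^i)\big)\,d\pi(x).
\end{equation}
\end{proposition}

\begin{remark}
For homogeneous strongly log-concave measures, \eqref{eq:entropy} can be deduced from the entropy contraction of \cite{CGM}, even for non-monotone $g$. Thus for such measures Theorem~\ref{T:self} is a consequence of that work. Our argument uses neither log-concavity nor homogeneity.
\end{remark}

\subsection{External fields}
For $\theta\in\RR^n$ let $\pi_\theta$ be the probability measure proportional to $e^{\langle\theta,x\rangle}\pi(x)$.

\begin{definition}[\cite{KKS}]
A measure $\pi$ is \emph{two-sided $\ell_\infty$-independent} with parameter $D\ge1$ if every measure $\mu$ obtained from $\pi$ by conditioning on the values of some (possibly no) coordinates satisfies
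\begin{equation}\label{eq:linfty}
\sum_j|\Cov_\mu(x_i,x_j)|\le D\Var_\mu(x_i)\qquad\text{for all }i.
\end{equation}
\end{definition}

By Lemma~\ref{L:FM}(i) below, the SCP implies this with $D=2$. The next proposition represents such a vector as a conditional mean of a vector with Gaussian-type concentration.

\begin{proposition}\label{P:smoothing}
Let $X\sim\pi$, where $\pi$ is two-sided $\ell_\infty$-independent with parameter $D$. There is a bounded random vector $W$ in $\RR^n$ whose coordinates are conditionally independent given $X$, such that $\EE[W\mid X]=X$ and, with $L=CD$,
\begin{equation}\label{eq:sobolev}
\|u(W)-\EE u(W)\|_p\le L\sqrt p\,\big\||\nabla u(W)|\big\|_p
\end{equation}
for all smooth $u\colon\RR^n\to\RR$ and $p\ge2$.
\end{proposition}

The last proposition involves the operator norm of a matrix of square roots of covariances. Samson \cite{Sam} used square roots of mixing coefficients in a similar way.

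\begin{proposition}\label{P:Lambda}
Let $n\ge2$, suppose that $\pi_\theta$ has the SCP for every $\theta$, and put
\[
\Lambda=\sup_{\theta\in\RR^n}\Big\|\big(|\Cov_{\pi_\theta}(x_i,x_j)|^{1/2}\big)_{i,j\le n}\Big\|_{\ell_2\to\ell_2}.
\]
If $f$ satisfies \eqref{eq:two-sided}, then $\log\pi(e^{\lambda(f-\pi(f))})\le C\lambda^2(1+\Lambda^2\log n)$ for all $\lambda\in\RR$.
\end{proposition}

\section{Proofs of the results of Section~\ref{S:scp}}\label{S:proofs-scp}

The first two proofs follow Marton's route from transportation to concentration. They use the identity
\begin{equation}\label{eq:gibbs}
\log\pi(e^u)=\nu(u)-H(\nu|\pi),\qquad\nu=\frac{e^u}{\pi(e^u)}\,\pi .
\end{equation}
The density here is monotone whenever $u$ is, so Proposition~\ref{P:transport} will suffice.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\ell(x)=\langle\gamma,x\rangle$ and $h=f+\ell$. By \eqref{eq:main-hyp},
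\[
h(x)-h(y)\le\sum_i\big(\alpha_i(x)+\beta_i+\gamma_i\big)\ind{x_i>y_i},\qquad x,y\in\supp\pi .
\]
In particular $h$ is nondecreasing on $\supp\pi$. Fix $\lambda>0$, let $\nu$ be proportional to $e^{\pm\lambda h}\pi$, put $H=H(\nu|\pi)$, and take the coupling of Proposition~\ref{P:transport}. By the Cauchy--Schwarz inequality,
\begin{align*}
\pm\big(\nu(h)-\pi(h)\big)&=\EE[h(X)-h(Y)]\\
&\le\EE\sum_i\alpha_i(X)\PP(X_i>Y_i\mid X)+\sum_i(\beta_i+\gamma_i)\PP(X_i>Y_i)\\
&\le\Big(\big(\EE|\alpha(X)|^2\big)^{1/2}+\tfrac12|\beta+\gamma|\Big)\sqrt{2H}.
\end{align*}
For the minus sign $X$ has law $\pi$. So in both cases the last expression is at most $s_\pm\sqrt{2H}$, where $s_\pm=\sigma_\pm-r$ and $r=|\gamma|/2$. By \eqref{eq:gibbs},
\[
\log\pi\big(e^{\pm\lambda(h-\pi(h))}\big)\le\lambda s_\pm\sqrt{2H}-H\le\lambda^2s_\pm^2/2 .
\]
Since $\ell(x)-\ell(y)\le\sum_i\gamma_i\ind{x_i>y_i}$, the same argument gives $\log\pi(e^{\pm\lambda(\ell-\pi(\ell))})\le\lambda^2r^2/2$. If $r=0$, then $f=h$. Otherwise we apply H\"older's inequality with exponents $\sigma_\pm/s_\pm$ and $\sigma_\pm/r$ to $f=h-\ell$. In either case
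\[
\log\pi\big(e^{\pm\lambda(f-\pi(f))}\big)\le\lambda^2\sigma_\pm^2/2\qquad\text{for all }\lambda>0,
\]
and the exponential Chebyshev inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:talagrand}]
Replacing $A$ by the smallest decreasing set containing it does not change $h=d_T^+(\cdot,A)$. So we may assume that $A$ is decreasing and $\pi(A)>0$. The function $h$ is nondecreasing. Let $\nu_1$ be proportional to $e^{h^2/4}\pi$, let $\nu_2=\pi(\cdot\mid A)$, and put $H_j=H(\nu_j|\pi)$. Proposition~\ref{P:transport} gives couplings $(X,Z)$ of $(\nu_1,\pi)$ and $(Z,Y)$ of $(\pi,\nu_2)$. Glue them so that $X$ and $Y$ are independent given $Z$.

Since $Y\in A$, bounding the minimum in the definition of $h$ by a conditional mean gives $h(X)^2\le\sum_i\PP(X_i>Y_i\mid X)^2$. Furthermore,
\[
\PP(X_i>Y_i\mid X)\le\PP(X_i>Z_i\mid X)+\EE\big[\PP(Z_i>Y_i\mid Z)\mid X\big].
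\]
The inequalities of Minkowski and Jensen now yield
\[
\nu_1(h^2)\le\big(\sqrt{2H_1}+\sqrt{2H_2}\big)^2\le4(H_1+H_2).
\]
By \eqref{eq:gibbs}, $\log\pi(e^{h^2/4})=\nu_1(h^2)/4-H_1\le H_2=-\log\pi(A)$.

If $A$ is decreasing, then $d_T(x,A)=d_T^+(x,A)$, because $y\in A$ can be replaced by the coordinatewise minimum of $x$ and $y$. Increasing sets are handled by reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:self}]
We argue as in \cite{BLM}. Let $\phi(u)=e^u-u-1$. If $x_i=1$ and $\Delta=f(x)-f(x^i)\in[0,1]$, then by convexity of $\phi$,
\[
\Theta\big(e^{\lambda f(x)},e^{\lambda f(x^i)}\big)=e^{\lambda f(x)}\phi(-\lambda\Delta)\le e^{\lambda f(x)}\phi(-\lambda)\Delta .
\]
So Proposition~\ref{P:entropy} gives $\Ent_\pi(e^{\lambda f})\le\phi(-\lambda)\pi(fe^{\lambda f})$ for every real $\lambda$. For $F(\lambda)=\log\pi(e^{\lambda f})$ this reads $(1-e^{-\lambda})F'(\lambda)\le F(\lambda)$. Hence $F(\lambda)/(e^\lambda-1)$ is nonincreasing on both open half-lines. It tends to $\pi(f)$ at zero, which gives the claim for both signs of $\lambda$. The variance bound follows by expanding at $\lambda=0$.
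\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
Take $W$ from Proposition~\ref{P:smoothing} with $D=2$. Conditional independence gives $\EE[u(W)\mid X]=u(X)$ for every tetrahedral polynomial $u$. We apply this to $f$ and to its partial derivatives. Together with Jensen's inequality it gives
\[
\|f(X)-\EE f(X)\|_p\le\|f(W)-\EE f(W)\|_p,\qquad\EE\nabla^rf(W)=\pi(\nabla^rf).
\]
By a theorem of Adamczak and Wolff \cite[Theorem 1.2]{AW}, if $W$ satisfies \eqref{eq:sobolev}, then every polynomial $f$ of degree $d$ satisfies, for $p\ge2$,
\[
\|f(W)-\EE f(W)\|_p\le C_d\sum_{r=1}^dL^r\sum_{\mathcal J\in P_r}p^{|\mathcal J|/2}\|\EE\nabla^rf(W)\|_{\mathcal J}.
\]
Let $\eta$ be the double minimum in the statement, and let $p=\eta/C_d'$ with $C_d'$ large. If $p\ge2$, the last bound is at most $t/e$, so $\pi(|f-\pi(f)|\ge t)\le e^{-p}$ by Chebyshev's inequality. If $p<2$, then $2e^{-p/3}\ge1$. In both cases the probability is at most $2e^{-p/3}$.
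\end{proof}

The same proof applies to any two-sided $\ell_\infty$-independent measure, with $D^r\|\pi(\nabla^rf)\|_{\mathcal J}$ in place of $\|\pi(\nabla^rf)\|_{\mathcal J}$.

\section{Proofs of the results of Section~\ref{S:abstract}}\label{S:proofs-abstract}

Call a coordinate $i$ \emph{free} for $\pi$ if $0<\pi(x_i=1)<1$. Once a free $i$ is fixed, write $\pi^b=\pi(\cdot\mid x_i=b)$ for $b=0,1$. These are measures on $\Bn$ with fewer free coordinates. If $\pi$ has the SCP, there is a coupling
\begin{equation}\label{eq:UV}
U\sim\pi^1,\qquad V\sim\pi^0,\qquad V\triangleright U-e_i .
\end{equation}

\subsection{Propositions~\ref{P:transport} and~\ref{P:entropy}}
Under \eqref{eq:UV}, removing a one at $i$ may create a one elsewhere, and we have no pointwise control of where. For the one-sided costs \eqref{eq:costs} this does not matter, since new ones in $Y$ cost nothing. We therefore reveal the coordinates in an order for which the coupling is only ever used in this direction.

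The next lemma makes such an order possible. Choosing a coordinate that is nonnegatively correlated with a monotone function is an idea of Feder and Mihail \cite{FM}, who worked with homogeneous measures, where part (ii) is trivial. Adaptive orders were used for concentration in \cite{GV}.

\begin{lemma}\label{L:FM}
Let $\pi$ have the SCP and let $N(x)=\sum_jx_j$.
\begin{enumerate}
\item[(i)] $\Cov_\pi(x_i,x_j)\le0$ for $i\ne j$, and $0\le\Cov_\pi(x_i,N)\le\Var_\pi(x_i)$.
\item[(ii)] If $g$ is nondecreasing on $\supp\pi$, then $\Cov_\pi(g,N)\ge0$. In particular, unless $\pi$ is a point mass, $\Cov_\pi(g,x_i)\ge0$ for some free $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume that $i$ is free. Every function $u$ satisfies
\begin{equation}\label{eq:cov}
\Cov_\pi(u,x_i)=\Var_\pi(x_i)\,\EE[u(U)-u(V)].
\end{equation}
It remains to note that $U_j\le V_j$ for $j\ne i$ and $N(U)-N(V)\in\{0,1\}$.

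We prove (ii) by induction on the number of free coordinates. If there is at most one, the support is a single point or a pair of comparable points, and the claim is clear. Suppose there are at least two. For free $i$ put $c_i=\Cov_\pi(g,x_i)$ and $\rho_i=\Cov_\pi(N,x_i)/\Var_\pi(x_i)\in[0,1]$. The law of total covariance and the induction hypothesis give
\[
\sum_{j\text{ free}}c_j=\Cov_\pi(g,N)=\sum_{b=0}^1\pi(x_i=b)\Cov_{\pi^b}(g,N)+\rho_ic_i\ge\rho_ic_i
\]
for every free $i$. Suppose the left-hand side is negative. Then every $c_i$ is negative, and so $\sum_jc_j\ge\rho_ic_i\ge c_i$. This is impossible for a sum of at least two negative terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:transport}]
The second assertion follows from the first by reflecting the cube and exchanging $X$ and $Y$. We prove the first by induction on the number of free coordinates. If there are none, take $X=Y$.

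Otherwise Lemma~\ref{L:FM} provides a free $i$ with $q:=\nu(x_i=1)\ge p:=\pi(x_i=1)$. If $\nu(x_i=b)>0$, then $\nu^b=\nu(\cdot\mid x_i=b)$ has a nondecreasing density with respect to $\pi^b$. Let $Q^b$ be the coupling of $\nu^b$ and $\pi^b$ given by the induction hypothesis. We construct $(X,Y)$ in three steps.
\begin{enumerate}
\item Let $(\xi,\eta)$ equal $(1,1)$, $(1,0)$, $(0,0)$ with probabilities $p$, $q-p$, $1-q$.
\item Given $(\xi,\eta)$, draw $(X,Z)$ from $Q^\xi$.
\item If $\xi=\eta$, put $Y=Z$. Otherwise draw $Y$, with fresh randomness, from the conditional law of $V$ given $U=Z$ in \eqref{eq:UV}.
\end{enumerate}
Given $(\xi,\eta)$, we have $X\sim\nu^\xi$ and $Y\sim\pi^\eta$. Hence $X\sim\nu$, $Y\sim\pi$, $(X_i,Y_i)=(\xi,\eta)$, and
\[
\PP(X_i>Y_i\mid X)=\frac{q-p}q\,X_i,\qquad\PP(X_i>Y_i\mid Y)=\frac{q-p}{1-p}\,(1-Y_i).
\]
So coordinate $i$ contributes $4(q-p)^2$, $(q-p)^2/q$ and $(q-p)^2/(1-p)$ to the three quantities in \eqref{eq:costs}. Each contribution is at most $2h$, where
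\[
h=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}=\int_p^q\frac{q-s}{s(1-s)}\,ds,
\]
because $s(1-s)\le\min(1/4,q,1-p)$ on $[p,q]$.

For $j\ne i$ we have $Y_j\ge Z_j$, so $\{X_j>Y_j\}\subset E_j:=\{X_j>Z_j\}$. The variable $\xi$ is a function of $X$, and $X$ is independent of $Y$ given $(\xi,Z)$. Thus $\PP(E_j\mid X)=\PP(E_j\mid\xi,X)$, and by Jensen's inequality
\[
\PP(E_j)^2\le\EE\,\PP(E_j\mid\xi)^2,\qquad\EE\,\PP(E_j\mid Y)^2\le\EE\,\PP(E_j\mid\xi,Z)^2 .
\]
By the choice of $Q^b$, the coordinates $j\neq i$ together contribute at most $2\EE H(\nu^\xi|\pi^\xi)$ to each quantity in \eqref{eq:costs}. The chain rule $H(\nu|\pi)=h+\EE H(\nu^\xi|\pi^\xi)$ completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:entropy}]
Since $\Theta\ge0$, it suffices to prove \eqref{eq:entropy} with the sum restricted to free coordinates. We use induction on their number, the case of a point mass being trivial.

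For a free $i$ put $p=\pi(x_i=1)$, $G_b=\pi^b(g)$ and $\widetilde G=\EE g(U-e_i)$. If $g$ is nondecreasing, Lemma~\ref{L:FM} lets us choose $i$ with $G_1\ge G_0$, and \eqref{eq:UV} gives $G_0\ge\widetilde G$. If $g$ is nonincreasing, we apply the lemma to $-g$ and get $G_1\le G_0\le\widetilde G$. In both cases $G_0$ lies between $G_1$ and $\widetilde G$. As $\partial_v\Theta(u,v)=1-u/v$ and $\Theta$ is jointly convex,
\[
\Theta(G_1,G_0)\le\Theta(G_1,\widetilde G)\le\EE\,\Theta\big(g(U),g(U-e_i)\big).
\]
Let $G(x)=G_{x_i}$. From the formula $\Ent_\pi(G)=\min_{v>0}\pi(\Theta(G,v))$ we obtain
\[
\Ent_\pi(G)\le p\,\Theta(G_1,G_0)\le\int x_i\,\Theta\big(g(x),g(x^i)\big)\,d\pi(x).
\]
Finally, $\Ent_\pi(g)=\Ent_\pi(G)+p\Ent_{\pi^1}(g)+(1-p)\Ent_{\pi^0}(g)$. By the induction hypothesis, the last two terms are together bounded by the sum in \eqref{eq:entropy} over the free coordinates other than $i$.
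\end{proof}

\subsection{Proposition~\ref{P:smoothing}}
Smoothing a spin measure into a log-concave one is a familiar device, see \cite{BB}. With additive Gaussian noise it requires covariance bounds for all external fields, which we do not assume. We use instead a noise with bounded likelihood ratios, so that only small fields appear. In the following lemma a field is written as a mixture of conditionings, as in the field dynamics of \cite{CFYZ}. The spectral gap estimate is the standard Lipschitz argument for contracting chains \cite{Chen}.

\begin{lemma}\label{L:fields}
Let $\pi$ be two-sided $\ell_\infty$-independent with parameter $D$, and let $\delta=1/(2D)$. If $\max_i|\theta_i|\le\log(1+\delta)$, then $\Var_{\pi_\theta}\langle w,x\rangle\le D|w|^2/2$ for all $w\in\RR^n$.
\end{lemma}

\begin{proof}
Both the hypothesis and the conclusion are invariant under flipping any set of coordinates. By this and continuity we may assume that $e^{\theta_i}=1+\delta_i$ with $0<\delta_i\le\delta$. Define a random pair $(X,S)$, where $S\subset[n]$, by
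\[
\PP(X=x,S=s)\propto\pi(x)\prod_{i\in s}\delta_ix_i .
\]
Then $X\sim\pi_\theta$, and given $S=s$ the law of $X$ is $\pi(\cdot\mid x_i=1\text{ for all }i\in s)$. Denote the mean and covariance matrix of this conditional law by $m^s$ and $\Sigma^s$. By \eqref{eq:linfty} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Sigma}
\begin{gathered}
\langle w,\Sigma^sw\rangle\le\sum_{i,j}|\Sigma^s_{ij}|w_i^2\le\frac D4|w|^2,\\
\sum_{j\colon\Sigma^s_{jj}>0}\frac{(\Sigma^sw)_j^2}{\Sigma^s_{jj}}\le D\sum_{i,j}|\Sigma^s_{ij}|w_i^2\le\frac{D^2}4|w|^2 .
\end{gathered}
\end{equation}
Write $s+j$ and $s-j$ for adding and deleting an element. If $j\notin s$ and $m_j^s>0$, then
\begin{equation}\label{eq:mean}
m^{s+j}-m^s=\Sigma^se_j/m_j^s,\qquad\text{so}\qquad\sum_i|m_i^{s+j}-m_i^s|\le D .
\end{equation}

The support $\mathcal S$ of $S$ is closed under taking subsets. Put $\nabla_ju(s)=u(s+j)-u(s)$ and $b_j(s)=\delta_jm_j^s$, and consider on $\mathcal S$ the generator
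\[
\mathcal Au(s)=\sum_{i\in s}\big(u(s-i)-u(s)\big)+\sum_{i\notin s}b_i(s)\nabla_iu(s),
\]
where terms with zero rate are omitted. It is irreducible, and it is reversible because $\PP(S=s+j)=b_j(s)\PP(S=s)$.

We claim that its spectral gap is at least $1/2$. Let $\mathcal Au=-\lambda u$ with $u$ nonconstant. Let $M>0$ be the maximum of $|\nabla_ju(s)|$ over $j\notin s$ with $s+j\in\mathcal S$. Changing the sign of $u$ if necessary, fix $s,j$ with $\nabla_ju(s)=M$. Then
\begin{multline*}
-\lambda M=\mathcal Au(s+j)-\mathcal Au(s)=-(1+b_j(s))M+\sum_{i\in s}\big(\nabla_ju(s-i)-M\big)\\
+\sum_{i\notin s+j}\big(b_i(s+j)\nabla_iu(s+j)-b_i(s)\nabla_iu(s)\big).
\end{multline*}
The first sum is nonpositive. If both rates in a term of the second sum are positive, then $\nabla_iu(s+j)-\nabla_iu(s)=\nabla_ju(s+i)-M\le0$. So in all cases that term is at most $|b_i(s+j)-b_i(s)|M$. By \eqref{eq:mean} we get $-\lambda M\le-M+\delta DM$, that is, $\lambda\ge1/2$.

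Apply the resulting Poincar\'e inequality to $u(s)=\langle w,m^s\rangle$. Using \eqref{eq:mean}, \eqref{eq:Sigma} and $\Sigma^s_{jj}\le m^s_j$, we find
\[
\Var u(S)\le2\,\EE\sum_{j\notin S}b_j(S)\big(\nabla_ju(S)\big)^2\le2\delta\cdot\frac{D^2}4|w|^2=\frac D4|w|^2 .
\]
Therefore $\Var\langle w,X\rangle=\EE\langle w,\Sigma^Sw\rangle+\Var u(S)\le D|w|^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:smoothing}]
Let $\varepsilon=1/(8D)$ and let $\varphi$ be the standard Gaussian density. Given $X$, let $Y_1,\dots,Y_n$ be independent, with $Y_i$ having density $(1+\varepsilon X_i\sin y)\varphi(y)$. Put
\[
W_i=\frac{\sin Y_i}{\varepsilon\kappa},\qquad\kappa=\int\sin^2(y)\,\varphi(y)\,dy=\frac{1-e^{-2}}2 .
\]
Since the sine is odd, $\EE[W\mid X]=X$.

Let $\vartheta(y)=\log(1+\varepsilon\sin y)$. Then $|\vartheta|\le\log(1+1/(2D))$ and
\[
|\vartheta'|\le\frac\varepsilon{1-\varepsilon}\le\frac1{7D},\qquad|\vartheta''|\le\frac{\varepsilon(1+\varepsilon)}{(1-\varepsilon)^2}\le\frac15 .
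\]
The density of $Y$ is proportional to $\exp(-|y|^2/2+\Phi(y))$, where $\Phi(y)=\log\pi(e^{\langle\theta,x\rangle})$ with $\theta_i=\vartheta(y_i)$. We have
\[
\partial_i\partial_j\Phi(y)=\ind{i=j}\vartheta''(y_i)\,\pi_\theta(x_i)+\vartheta'(y_i)\vartheta'(y_j)\Cov_{\pi_\theta}(x_i,x_j).
\]
By Lemma~\ref{L:fields}, $\nabla^2\Phi\preccurlyeq(\frac15+\frac1{98})I\preccurlyeq\frac12I$. Hence the negative logarithm of the density of $Y$ has Hessian at least $\frac12I$. The Bakry--\'Emery criterion \cite{BE} gives the log-Sobolev inequality $\Ent(v(Y)^2)\le4\EE|\nabla v(Y)|^2$ for smooth $v$. By a result of Aida and Stroock \cite{AS}, this implies \eqref{eq:sobolev} for $Y$, and smooth bounded functions, with a universal constant. The map $Y\mapsto W$ is smooth, bounded and $(8D/\kappa)$-Lipschitz, so the chain rule gives \eqref{eq:sobolev} for $W$ with $L=CD$.
\end{proof}

\subsection{Proposition~\ref{P:Lambda}}
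We use Eldan's stochastic localization \cite{El} in the filtering form of \cite{EM}. Eldan and Shamir \cite{ES} applied localization in a related way to Hamming-Lipschitz functions on the cube.

\begin{proof}[Proof of Proposition~\ref{P:Lambda}]
We first show that $F(\theta)=\pi_\theta(f)$ satisfies $|\nabla F|\le\Lambda$. Fix $\theta$, let $\Sigma$ be the covariance matrix of $\pi_\theta$, and put $a_j=\pi_\theta(\alpha_j^2)^{1/2}$, so that $|a|\le1$. We have $\partial_iF(\theta)=\Cov_{\pi_\theta}(f,x_i)$, which vanishes unless $i$ is free. For free $i$ take the coupling \eqref{eq:UV} for $\pi_\theta$. Each difference $U_j-V_j$ has a fixed sign, so \eqref{eq:cov} gives $\Sigma_{ii}\PP(U_j\ne V_j)=|\Sigma_{ij}|$. Also $\Sigma_{ii}\EE\alpha_j(U)^2\le a_j^2$, since $\Sigma_{ii}\le\pi_\theta(x_i=1)$. By \eqref{eq:cov}, \eqref{eq:two-sided} and the Cauchy--Schwarz inequality,
\[
\partial_iF(\theta)\le\Sigma_{ii}\sum_j\EE\big[\alpha_j(U)\ind{U_j\ne V_j}\big]\le\sum_j|\Sigma_{ij}|^{1/2}a_j .
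\]
Exchanging the roles of $U$ and $V$ gives the same bound for $-\partial_iF(\theta)$. Thus $|\nabla F|\le\Lambda$.

Let $X\sim\pi$ and $Y_t=tX+B_t$, where $B$ is an independent standard Brownian motion in $\RR^n$. By the Cameron--Martin formula and $x_i^2=x_i$, the law of $X$ given $(Y_s)_{s\le t}$ is $\pi_{\theta_t}$ with $\theta_t=Y_t-\frac t2\mathbf 1$. So $M_t=F(\theta_t)$ is a continuous martingale in the filtration of $Y$. By It\^o's formula its quadratic variation is $\int_0^t|\nabla F(\theta_s)|^2ds\le\Lambda^2t$. Hence, with $T=8\log n$,
\begin{equation}\label{eq:mart}
\EE e^{\lambda(M_T-\pi(f))}\le e^{\lambda^2\Lambda^2T/2},\qquad\lambda\in\RR.
\end{equation}

It remains to treat the centered variable $R=f(X)-M_T$. Put $\widehat X_i=\ind{(Y_T)_i>T/2}$ and $\zeta=|X-\widehat X|$. Then $\zeta^2$ is binomial with $n$ trials and success probability at most $e^{-T/8}=1/n$, so $\EE e^{\zeta^2}\le e^{e-1}$. Condition \eqref{eq:two-sided} implies $|f(x)-f(y)|\le|x-y|$. Comparing both $f(X)$ and $M_T=\EE[f(X)\mid Y_T]$ with $f(\widehat X)$, we get $|R|\le\zeta+\EE[\zeta\mid Y_T]$. By convexity $\EE e^{R^2/4}\le e^{e-1}$, and as $R$ is centered, $\EE e^{\lambda R}\le e^{C\lambda^2}$ for all real $\lambda$. Combining this with \eqref{eq:mart} by the Cauchy--Schwarz inequality proves the proposition.
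\end{proof}

\section{Proofs of the results of Section~\ref{S:trees}}\label{S:proofs-trees}

Let $B$ be the signed edge--vertex incidence matrix of the graph. Let $K$ be the orthogonal projection of $\RR^n$ onto the column space of $\operatorname{diag}(\sqrt{c_i})B$. We need two known facts.
\begin{itemize}
\item The spanning tree measure is determinantal with kernel $K$ \cite{BP}. In particular $\Cov(x_i,x_j)=-K_{ij}^2$ for $i\ne j$, and the measure has the SRP \cite{BBL}, hence the SCP \cite{PP}.
\item Schild, Rao and Srivastava \cite[Theorem 1.5]{SRS} proved that for a graph on $v\ge2$ vertices, with arbitrary weights, the matrix $(|K_{ij}|)_{i,j}$ has operator norm at most $C\log^2v$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:trees}]
Each $\pi_\theta$ is the spanning tree measure with weights $c_ie^{\theta_i}$. The matrix in the definition of $\Lambda$ has off-diagonal entries $|K_{ij}|$, computed for these weights, and diagonal entries in $[0,1/2]$. Since $v\le n+1$, we get $\Lambda\le C\log^2n$. By Proposition~\ref{P:Lambda}, every $f$ satisfying \eqref{eq:two-sided} obeys
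\[
\pi\big(\pm(f-\pi(f))\ge t\big)\le e^{-t^2/\tau},\qquad t\ge0,
\]
with $\tau=C\log^5n$. This is the first assertion.

The function $f=d_T(\cdot,A)$ satisfies \eqref{eq:two-sided}: take for $\alpha(x)$ a vector attaining the supremum in $d_T(x,A)$ and use the triangle inequality for the corresponding weighted Hamming distance. Let $m=\pi(f)$. As $f$ vanishes on $A$, the lower tail bound gives $\pi(A)\le e^{-m^2/\tau}$. The upper tail bound gives $\pi(f\ge t)\le e^{-(t-m)_+^2/\tau}$. The second assertion follows because $m^2+(t-m)_+^2\ge t^2/2$.
\end{proof}

\end{document}
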